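\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bB{\mathbb B}
\def\bP{\mathbb P}
\def\bR{\mathbb R}
\def\bT{\mathbb T}
\def\bX{\mathbb X}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cM{\mathcal M}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\id{{\rm I}}
\def\one{\mathbf 1}
\def\Op{{\rm Op}}
\def\supp{{\rm supp}\,}
\def\Gh{{\widehat G}}
\def\eps{\varepsilon}
\def\princ{{\rm Princ}}

\begin{document}

\title{A short proof of the symbolic calculus on filtered manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

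\begin{abstract}
In this article, we give a short proof of the theorem of Fermanian-Kammerer, Fischer and Flynn on the quantization of operator-valued symbols on a filtered manifold. It covers composition, adjoints, parametrices, Sobolev continuity and the comparison with the calculus of van Erp and Yuncken. The main tool is an elementary criterion which recognises a kernel of order $m$ from its dyadic rescalings. We show that the operator-valued symbol classes are described by scalar estimates which do not involve the group law. Apart from the Plancherel theorem, the only results we quote from the analysis on graded groups are the self-adjointness of a positive Rockland operator and the Schwartz decay of its heat kernel, on one fixed group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Symbolic calculus on filtered manifolds}

Pseudodifferential calculi modelled on nilpotent groups have been constructed by Melin \cite{Melin82,Melin83}, Taylor \cite{Taylor}, Beals and Greiner \cite{BG}, Christ, Geller, G{\l}owacki and Polin \cite{CGGP}, and Street \cite{Street}, among others. Following Debord and Skandalis \cite{DS}, van Erp and Yuncken \cite{vEY1,vEY2} defined a polyhomogeneous calculus on any filtered manifold by means of the tangent groupoid. Its parametrices and Sobolev spaces were studied by Dave and Haller \cite{DH}, and singular filtrations are treated in \cite{AMY}.

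In the calculus of Fischer and Ruzhansky on a graded group \cite{FR}, a symbol is a field of operators over the unitary dual, and it need not be polyhomogeneous. Fermanian-Kammerer, Fischer and Flynn \cite{FFF} extended this theory to a filtered manifold $M$, where the group $G_xM$ varies with the point $x$. They defined symbol classes $S^m(\Gh M)$, a local quantization $\Op^{\bX,\chi}$ and operator classes $\Psi^m(M)$. Our purpose is to give a simpler proof of their main result, which we now state. The definitions are recalled in Sections \ref{sec:def} and \ref{subsec:vEY}.

\begin{theorem}[\cite{FFF}]\label{thm:main}
Let $M$ be a filtered manifold and let $m,m',s\in\bR$.
\begin{enumerate}
\item {\rm Quantization.} If $\sigma\in S^m(\Gh M|_U)$, then $\Op^{\bX,\chi}(\sigma)\in\Psi^m(U)$. The inclusion $\Psi^m(M)\subset\Psi^{m'}(M)$, $m\le m'$, is continuous, and $\cap_m\Psi^m(M)$ consists of the smoothing operators. The local symbols define a surjective map
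$$\princ_m:\Psi^m(M)\longrightarrow S^m(\Gh M)/S^{m-1}(\Gh M)$$
with kernel $\Psi^{m-1}(M)$.
\item {\rm Adjoint.} The map $P\mapsto P^*$ is continuous on $\Psi^m(M)$, and $\princ_m(P^*)=\princ_m(P)^*$.
\item {\rm Composition.} If $P\in\Psi^m(M)$, $P'\in\Psi^{m'}(M)$ and one of them is properly supported, then $PP'\in\Psi^{m+m'}(M)$ and
$$\princ_{m+m'}(PP')=\princ_m(P)\,\princ_{m'}(P').$$
The product is continuous when the support of that factor stays in a fixed closed proper set. The local symbols of $PP'$ and $P^*$ have complete asymptotic expansions, whose terms and remainders depend continuously on the data.
\item {\rm Parametrices.} If $\princ_m(P)$ has a representative which is invertible for high frequencies, then there is a properly supported $Q\in\Psi^{-m}(M)$ such that $QP-\id$ is smoothing. If $P$ is polyhomogeneous, then $Q$ may be chosen polyhomogeneous.
\item {\rm Sobolev spaces.} We have $L^2_{0,loc}(M)=L^2_{loc}(M)$. A properly supported $P\in\Psi^m(M)$ maps $L^2_{s+m,loc}(M)$ continuously to $L^2_{s,loc}(M)$, and so does $P\varphi$ for any $P\in\Psi^m(M)$ and $\varphi\in C_c^\infty(M)$. If $P$ is properly supported and as in {\rm (4)}, then a distribution $f$ is in $L^2_{m,loc}(M)$ if and only if $Pf\in L^2_{loc}(M)$.
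\item {\rm Groupoid calculus.} We have $\Psi^m_{cl}(M)=\Psi^m_{vEY}(M)$.
\end{enumerate}
\end{theorem}

\subsection{Strategy of the proof}

The proof in \cite{FFF} is the only one we know. It works with operator-valued seminorms throughout. This requires following the dependence on the group through the estimates of \cite{FR}, a combinatorial analysis of the Baker--Campbell--Hausdorff series for flows, Taylor estimates for singular kernels with perturbed arguments, and a calculus of amplitudes. We use none of these.

We work instead with the class $K^m$ of kernels whose \emph{Euclidean} Fourier transform satisfies
$$|\partial_\xi^\alpha\widehat k(\xi)|\le C_\alpha\langle\xi\rangle^{m-[\alpha]},$$
where $\langle\xi\rangle$ and $[\alpha]$ are weighted by the filtration. This class does not depend on the group law. Let $D_{1/2}$ denote the push-forward by the dilation of ratio $1/2$. Our criterion (Lemma~\ref{lem:zoom}) is that $k_0\in K^m$ exactly when it starts a sequence $(k_j)$ such that
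\begin{equation}\label{eq:criterion}
(\widehat k_j)\ \mbox{is bounded in}\ C^\infty(\bR^n)
\quad\mbox{and}\quad
(k_j-2^mD_{1/2}k_{j+1})\ \mbox{is bounded in}\ \cS(\bR^n).
\end{equation}
The first condition asks nothing about the singularity of $k_j$. The second is preserved by any product which commutes with dilations and has $\cS(\bR^n)$ as an ideal. Hence, to estimate the result of an operation on kernels, it suffices to apply the operation to every term of the sequence.

We use \eqref{eq:criterion} three times. Applied to the Taylor remainders of a rescaled operation, it gives composition, adjoints and changes of frame at once, with their complete expansions. Applied to $\exp(i\tau k_j)$, it gives a smooth functional calculus, uniformly in the osculating group. This yields the parametrices and the identification of $S^m(\Gh M)$ with $K^m$. Applied to a distribution on the tangent groupoid, it gives the comparison with \cite{vEY2}.

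\subsection{Ingredients of the proof and their origins}

The classes $K^m$, and their use on filtered manifolds, go back to Melin \cite{Melin82,Melin83}. On a fixed homogeneous group, G{\l}owacki proved composition and $L^2$-boundedness \cite{Glo07} and inversion \cite{Glo12} for them. We borrow from \cite{Glo12} the combination of right-invariant derivatives, the Leibniz rule and dyadic rescaling, as well as the passage from the heat kernel to the resolvent. His induction on the step of the group is not needed here.

The criterion \eqref{eq:criterion} is a bounded, discrete version of the essential homogeneity of \cite{DS,vEY2}. The link between polyhomogeneity and homogeneity modulo Schwartz functions is due to Taylor \cite{Taylor} and, with the extra parameter, to Couchet and Yuncken \cite{CY}. The differential equation of Section~\ref{sec:geom} is Cartan's structure equation along rays, a standard tool for rescaling vector fields \cite{NSW,TW,Street}. Obtaining a functional calculus from the polynomial growth of $\exp(i\tau k)$ is the method of Dixmier \cite{Dixmier} and Hulanicki \cite{Hul}. Our $L^2$ estimate is the usual almost orthogonality argument. For groupoid calculi it appears in \cite{McD}, where the key observation is attributed to Mohsen.

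The steps that we have not found in the literature are Proposition~\ref{prop:transfer}, the proof of Theorem~\ref{thm:FC}, and Theorem~\ref{thm:S=K}. No result of \cite{FFF} is used, and from \cite{vEY1,vEY2} we use only the smooth structure of the groupoid and the definition of the calculus.

\subsection{Organisation of the paper}

Section~\ref{sec:def} contains the definitions and the two facts on graded groups that we quote. The criterion is proved in Section~\ref{sec:K} and the geometric lemma in Section~\ref{sec:geom}. They give the local calculus in Section~\ref{sec:local}. Section~\ref{sec:FC} deals with spectral multipliers and Section~\ref{sec:S=K} with the symbol classes. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:global}.

\section{Symbols and operators on filtered manifolds}\label{sec:def}

In this section, we recall the objects of \cite{FFF} and express the symbol estimates in terms of kernels.

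\subsection{Adapted frames and osculating groups}

A filtered manifold is a manifold $M$ of dimension $n$ with sub-bundles $0=H^0\subset H^1\subset\cdots$, eventually equal to $TM$, such that $[\Gamma(H^i),\Gamma(H^j)]\subset\Gamma(H^{i+j})$. We fix a smooth positive density $dx$ on $M$. A frame $\bX=(X_1,\dots,X_n)$ on an open set $U$ is \emph{adapted} if there are integers $1\le\upsilon_1\le\dots\le\upsilon_n$ such that each $H^i$ is spanned by the $X_j$ with $\upsilon_j\le i$. Then
\begin{equation}\label{eq:bracket}
[X_i,X_j]=\sum_{\upsilon_l\le\upsilon_i+\upsilon_j}c_{ij}^lX_l,\qquad c_{ij}^l\in C^\infty(U).
\end{equation}
We write $\exp_xv$ for the time-one flow of $\sum v_jX_j$ from $x$, and we set
$$\delta_tv=(t^{\upsilon_1}v_1,\dots,t^{\upsilon_n}v_n),\qquad[\alpha]=\textstyle\sum_j\upsilon_j\alpha_j .$$

The numbers $c_{ij}^l(x)$ with $\upsilon_l=\upsilon_i+\upsilon_j$ are the structure constants of the \emph{osculating group} $G_xM$. In exponential coordinates, this group is $\bR^n$ with a polynomial law $v\cdot_xw$ whose coefficients are smooth in $x$. The inverse of $v$ is $-v$, the Haar measure is $dv$, and the $\delta_t$, $t>0$, are automorphisms. We denote by $L_j$ and $\tilde L_j$ the left and right-invariant vector fields equal to $\partial_j$ at $0$.

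Any other adapted frame has the form $X'_j=\sum_{\upsilon_i\le\upsilon_j}g_{ij}X_i$. The point of $G_xM$ with coordinates $w$ for $\bX'$ has coordinates $\Theta_xw$ for $\bX$, where $\Theta_x$ keeps the entries $g_{ij}(x)$ with $\upsilon_i=\upsilon_j$.

\subsection{Symbols and their kernels}

We write $\cS=\cS(\bR^n)$, and $\|\cdot\|$ is the norm of $L^2$ or of operators on it. For $k\in\cS'$ and $f\in\cS$, we set
$$T_x(k)f(u)=\int k(v)f(u\cdot_xv)\,dv,\qquad k^*(v)=\overline{k(-v)} .$$
Thus $T_x(k)T_x(l)=T_x(k*_xl)$, where $*_x$ is the convolution of $G_xM$, and $T_x(k)^*=T_x(k^*)$. The unit $\one$ is the Dirac mass at $0$. We often omit the index $x$.

A \emph{positive Rockland element} of degree $\nu$ is a family $\cR_x=\sum_{[\alpha]=\nu}c_\alpha(x)L^\alpha$, with smooth coefficients, such that $\cR_x\ge0$ on $\cS$ and $\pi(\cR_x)$ is injective on the smooth vectors of every non-trivial $\pi\in\Gh_xM$. We fix an integer $d$ which is twice a common multiple of the $\upsilon_j$. Then $\sum_j(-L_j^2)^{d/2\upsilon_j}$ is an example. We put $\Lambda_x=(\id+\cR_x)^{1/\nu}$.

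We quote the following two facts. Both concern a single group, and no uniformity in $x$ is assumed.
\begin{itemize}
\item[(F1)] A positive Rockland operator $\cR$ is essentially self-adjoint on $\cS$, and $e^{-\cR}=T(h)$ with $h\in\cS$. See \cite[Chapter 4.B]{FS} or \cite[Sections 4.1 and 4.2]{FR}.
\item[(F2)] (Plancherel theorem.) The group Fourier transform $k\mapsto\sigma(\pi)=\int k(v)\pi(v)dv$ identifies the $k\in\cS'$ for which $\Lambda^aT(k)\Lambda^b$ is bounded with the fields for which $\pi(\Lambda)^a\sigma(\pi)\pi(\Lambda)^b$ is essentially bounded. It preserves these norms, products, adjoints and functions of $\cR$. See \cite[Sections 4.1 and 5.1]{FR}.
\end{itemize}

A \emph{symbol} is a field $\sigma(x,\pi)$, $x\in M$, $\pi\in\Gh_xM$, and (F2) defines its kernel $k_x$ in an adapted frame. (The convolution kernel of \cite{FFF} is $k_x(-v)$.) Up to sign, $\Delta^\alpha D_\bX^\beta\sigma$ is the symbol with kernel $v^\alpha\bX_x^\beta k_x$.

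\begin{definition}
A symbol is in $S^m(\Gh M)$ if, for every adapted frame $(\bX,U)$ and every positive Rockland element on $U$, we have $k\in C^\infty(U,\cS')$ and each quantity
$$\sup_\pi\|\pi(\Lambda_x)^{[\alpha]-m}\Delta^\alpha D_\bX^\beta\sigma(x,\pi)\|$$
is bounded on the compact subsets of $U$. These bounds define the topology.
\end{definition}

By (F2) and duality, these estimates mean that, locally uniformly in $x$,
\begin{equation}\label{eq:S}
\|T_x(v^\alpha\bX^\beta k_x^*)f\|\le C_{\alpha,\beta}\|\Lambda_x^{m-[\alpha]}f\|,\qquad f\in\cS .
\end{equation}

The class $\dot S^m(\Gh M)$ is defined by the condition $\sigma(x,\pi\circ\delta_t)=t^m\sigma(x,\pi)$ and by the same estimates with $\cR_x^{1/\nu}$ in place of $\Lambda_x$. As usual for homogeneous spaces, kernels are then taken modulo polynomials. They are tested on the space $\cS_0$ of Schwartz functions with all moments zero. Thus $k\in C^\infty(U,\cS')$, its Euclidean Fourier transform in $v$ is $m$-homogeneous away from $0$, and
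\begin{equation}\label{eq:Sdot}
\|T_x(v^\alpha\bX^\beta k_x^*)f\|\le C_{\alpha,\beta}\|\cR_x^{(m-[\alpha])/\nu}f\|,\qquad f\in\cS_0 .
\end{equation}
A \emph{high-frequency cut-off} is a smooth function $\psi(x,\lambda)$ equal to $0$ near $\lambda\le0$ and to $1$ for $\lambda$ large, locally uniformly in $x$. A symbol $\sigma\in S^m(\Gh M)$ is \emph{polyhomogeneous} if, for some $\psi$, $\cR$ and $\sigma_p\in\dot S^{m-p}(\Gh M)$,
\begin{equation}\label{eq:ph}
\sigma-\sum_{p<N}\psi(x,\pi(\cR_x))\,\sigma_p\in S^{m-N}(\Gh M)\qquad\mbox{for all}\ N.
\end{equation}

We call $\sigma\in S^m(\Gh M)$ \emph{invertible for high frequencies} if there is a positive Rockland element with the following property. For each $x$, there are $c_x,\lambda_x>0$ such that
\begin{equation}\label{eq:inv}
\|\pi(\Lambda_x)^{-m}\sigma(x,\pi)w\|\ge c_x\|w\|
\end{equation}
for almost every $\pi$ and all $w$ in the spectral subspace of $\pi(\cR_x)$ for $[\lambda_x,\infty)$. This hypothesis is implied by the one in \cite{FFF}, which requires such a bound on every Sobolev space and locally uniformly in $x$.

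\subsection{Operators}

A \emph{cut-off} for $(\bX,U)$ is a function $\chi\in C^\infty(U\times U)$, equal to $1$ near the diagonal, and properly supported in a neighbourhood of the diagonal on which $(x,v)\mapsto(x,\exp_xv)$ is a chart. The local quantization is
$$\Op^{\bX,\chi}(\sigma)f(x)=\int k_x(v)\,\chi(x,\exp_xv)f(\exp_xv)\,dv .$$
An operator is \emph{smoothing} if its Schwartz kernel is smooth. Between operators, $\equiv$ denotes equality modulo smoothing operators.

\begin{definition}
A continuous operator $P:C_c^\infty(M)\to C^\infty(M)$ is in $\Psi^m(M)$ if its Schwartz kernel is smooth off the diagonal and if, for every $(\bX,U)$ and $\chi$, there is $\sigma\in S^m(\Gh M|_U)$ with $P\equiv\Op^{\bX,\chi}(\sigma)$ on $U$. It is \emph{polyhomogeneous} if these symbols are. It is in $\Psi^m_{cl}(M)$ if it is also properly supported.
\end{definition}

Let $k^P$ be $\chi$ times the Schwartz kernel of $P$, read in the chart $(x,v)$ as a density in $v$. We give $\Psi^m(M)$ the $S^m$-seminorms of the symbols with kernels $k^P$ and the $C^\infty$-seminorms of the Schwartz kernel off the diagonal.

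The space $L^2_{s,loc}(M)$ consists of the distributions $f$ such that $A(\varphi f)\in L^2_{loc}(M)$ for all $A\in\Psi^s(M)$ and $\varphi\in C_c^\infty(M)$. It has the weakest topology making these maps continuous.

\begin{remark}
In \cite{FFF}, some local identities are written as exact equalities and some mapping properties are stated without support conditions. Since $\chi$ is arbitrary and smoothing operators belong to the calculus, they have to be read modulo smoothing operators and with the usual support conditions, as we do here. Continuity is formulated there for local symbols, which corresponds to the topology above.
\end{remark}

\section{Kernel classes and dilations}\label{sec:K}

In this section, we prove the criterion \eqref{eq:criterion} and its main consequence. No group law is involved.

\subsection{The classes $K^m$}

From now on, $\widehat k$ is the Euclidean Fourier transform. We set
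$$\rho(\xi)=\sum_j\xi_j^{d/\upsilon_j},\qquad\langle\xi\rangle=(1+\rho(\xi))^{1/d}.$$
We denote by $D_t$ the push-forward by $\delta_t$, so that $\widehat{D_tk}=\widehat k\circ\delta_t$. We fix a real function $\zeta\in C^\infty(\bR^n)$ equal to $0$ near the origin and to $1$ outside a compact set. The letter $\theta$ denotes a function in $C_c^\infty(\bR^n)$ equal to $1$ near the origin.

\begin{definition}
The Fr\'echet space $K^m$ consists of the $k\in\cS'$ such that $\widehat k$ is smooth and $|\partial^\alpha\widehat k(\xi)|\le C_\alpha\langle\xi\rangle^{m-[\alpha]}$ for all $\alpha$. We set $K^m(U)=C^\infty(U,K^m)$ and $K^{-\infty}(U)=\cap_mK^m(U)=C^\infty(U,\cS)$.
\end{definition}

The space $K^m(U)$ is stable under $k\mapsto k^*$ and under push-forward by $\Theta_x$, and $v^\alpha\bX^\beta$ maps it to $K^{m-[\alpha]}(U)$. Asymptotic sums exist by Borel's construction. For $[\alpha]$ large, $v^\alpha\partial_v^\gamma\bX^\beta k$ has an integrable Fourier transform. Therefore
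\begin{equation}\label{eq:tail}
k\longmapsto(1-\theta)k\quad\mbox{is continuous}\ K^m(U)\to K^{-\infty}(U).
\end{equation}

For $k\in K^m(U)$ and $t>0$, we define $k^t$ by
$$\widehat{k^t}(x,\xi)=\zeta(\xi)\,t^m\,\widehat k(x,\delta_{1/t}\xi).$$
For $\lambda>0$, the Fourier transform of $k^t-\lambda^{-m}D_\lambda k^{\lambda t}$ is
\begin{equation}\label{eq:cocycle}
\big(\zeta(\xi)-\zeta(\delta_\lambda\xi)\big)\,t^m\,\widehat k(x,\delta_{1/t}\xi).
\end{equation}

\begin{lemma}\label{lem:zoom}
Given a sequence of kernels $(k_j)_{j\ge0}$, write $f_j=k_j-2^mD_{1/2}k_{j+1}$.
\begin{enumerate}
\item Let $k\in K^m(U)$. Set $k_0=k$, and either $k_j=k^{2^{-j}}$ for all $j\ge1$ or $k_j=\theta k^{2^{-j}}$ for all $j\ge1$. Then $(k_j)$ is bounded in $K^m(U)$ and $(f_j)$ is bounded in $K^{-\infty}(U)$.
\item Conversely, if $(\widehat k_j)$ is bounded in $C^\infty(U\times\bR^n)$ and $(f_j)$ is bounded in $K^{-\infty}(U)$, then $k_0\in K^m(U)$.
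\end{enumerate}
In both parts, each bound in the conclusion is at most a constant times finitely many bounds in the hypothesis. The lemma also holds without the parameter $x$.
\end{lemma}

\begin{proof}
(1) For $t\le1$ and $\xi\in\supp\zeta$, the quantity $t\langle\delta_{1/t}\xi\rangle=(t^d+\rho(\xi))^{1/d}$ is comparable to $\langle\xi\rangle$. Hence $(k^t)_{t\le1}$ is bounded in $K^m(U)$. For the same reason, the functions \eqref{eq:cocycle} with $\lambda=1/2$ are bounded in $C^\infty$, and their $\xi$-support is a fixed compact set. Finally $k-k^1\in K^{-\infty}(U)$, and the factor $\theta$ is harmless by \eqref{eq:tail}.

(2) For every $J$, we have
\begin{equation}\label{eq:telescope}
k_0=\sum_{j<J}2^{jm}D_{2^{-j}}f_j+2^{Jm}D_{2^{-J}}k_J .
\end{equation}
We apply $\bX^\beta\partial_\xi^\alpha$ to the Fourier transform, and evaluate at a point where $2^J\le\langle\xi\rangle<2^{J+1}$. As $\delta_{2^{-J}}\xi$ lies in a fixed compact set, the last term is $O(2^{J(m-[\alpha])})$. As $\langle\delta_{2^{-j}}\xi\rangle\ge2^{J-j}$, the $j$th term is $O(2^{j(m-[\alpha])}2^{-N(J-j)})$ for any $N$. With $N>[\alpha]-m$, the total is $O(\langle\xi\rangle^{m-[\alpha]})$.
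\end{proof}

\subsection{Classical kernels}

Let $\mathcal H^m(U)$ be the space of smooth functions on $U\times(\bR^n\setminus0)$ with $a(x,\delta_t\xi)=t^ma(x,\xi)$. A kernel $k\in K^m(U)$ is \emph{classical} if $\widehat k\sim\sum_{p\ge0}\zeta a_p$ with $a_p\in\mathcal H^{m-p}(U)$. It is \emph{almost homogeneous} of degree $m$ if $D_\lambda k-\lambda^mk\in K^{-\infty}(U)$ for all $\lambda\in(0,1]$, and hence for all $\lambda>0$.

\begin{lemma}\label{lem:ah}
A kernel $k\in K^m(U)$ is almost homogeneous of degree $m$ if and only if $\widehat k-\zeta a\in C^\infty(U,\cS)$ for some $a\in\mathcal H^m(U)$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. If $k$ is almost homogeneous, then $g=2^{-m}\widehat k\circ\delta_2-\widehat k$ is in $C^\infty(U,\cS)$. Hence
$$a=\lim_j2^{-jm}\widehat k\circ\delta_{2^j}=\widehat k+\sum_{j\ge0}2^{-jm}g\circ\delta_{2^j}$$
is smooth on $\xi\ne0$, and $a-\widehat k$ decays rapidly at infinity with all its derivatives. The limit does not see Schwartz functions, so $a\circ\delta_\lambda=\lambda^ma$ for every $\lambda$.
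\end{proof}

\subsection{Operations compatible with dilations}

We fix a compact set $\cC\subset U$ and a closed Euclidean ball $\bB$ centred at $0$. Let $K^m_c$ be the space of $k\in K^m(U)$ supported in $\cC\times\bB$.

\begin{definition}\label{def:adm}
Let $B_t$, $t\in[0,1]$, be bilinear maps on $\cup_mK^m_c$ whose values are families, indexed by $x\in U$, of compactly supported distributions on $\bR^n$. We call $(B_t)$ \emph{admissible} if, for all $m,m'$:
\begin{itemize}
\item[(a)] $(k,l)\mapsto\widehat{B_t(k,l)}(x,\xi)$ is continuous from $K^m_c\times K^{m'}_c$ to $C^\infty([0,1]\times U\times\bR^n)$;
\item[(b)] $B$ is continuous from $K^{-\infty}_c\times K^{m'}_c$ and from $K^m_c\times K^{-\infty}_c$ to $C^\infty([0,1],K^{-\infty}(U))$;
\item[(c)] $B_t(D_\lambda k,D_\lambda l)=D_\lambda B_{\lambda t}(k,l)$ for $0<\lambda\le1$.
\end{itemize}
The same definition applies to linear or antilinear maps of one argument.
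\end{definition}

\begin{proposition}\label{prop:transfer}
Let $(B_t)$ be admissible and set $B^{(p)}=\frac1{p!}\partial_t^pB_t|_{t=0}$. For every $N\ge0$, the maps
$$B^{(N)}\qquad\mbox{and}\qquad B_1-\sum_{p<N}B^{(p)}$$
are continuous from $K^m_c\times K^{m'}_c$ to $K^{m+m'-N}(U)$. If $k$ and $l$ are classical, so is $B_1(k,l)$. The analogous statements hold for one argument.
\end{proposition}

\begin{proof}
Write $B_t=\sum_{p<N}t^pB^{(p)}+t^NR_t$. By the integral form of the remainder, $(R_t)$ satisfies (a) and (b). By (c),
\begin{equation}\label{eq:cov}
B^{(p)}(D_\lambda k,D_\lambda l)=\lambda^pD_\lambda B^{(p)}(k,l),\qquad
R_t(D_\lambda k,D_\lambda l)=\lambda^ND_\lambda R_{\lambda t}(k,l).
\end{equation}
Let $(k_j,f_j)$ and $(l_j,g_j)$ be given by Lemma~\ref{lem:zoom}~(1) for $k$ and $l$, with $\supp\theta\subset\bB$. Set $u_j=R_{2^{-j}}(k_j,l_j)$. The sequence $(\widehat u_j)$ is bounded in $C^\infty$ by (a). By \eqref{eq:cov},
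\begin{align*}
u_j-2^{m+m'-N}D_{1/2}u_{j+1}&=R_{2^{-j}}(k_j,l_j)-R_{2^{-j}}(k_j-f_j,\,l_j-g_j)\\
&=R_{2^{-j}}(f_j,l_j)+R_{2^{-j}}(k_j-f_j,\,g_j),
\end{align*}
and this is bounded in $K^{-\infty}(U)$ by (b). Lemma~\ref{lem:zoom}~(2) gives $R_1(k,l)=u_0\in K^{m+m'-N}(U)$, with continuous dependence. The map $B^{(N)}$ is the difference of two consecutive remainders.

If $k$ and $l$ are classical, they are asymptotic sums of almost homogeneous kernels, which we may take supported in $\cC\times\bB$. By \eqref{eq:cov} and (b), $B^{(p)}$ sends almost homogeneous kernels of degrees $\mu,\mu'$ to one of degree $\mu+\mu'-p$. So $B_1(k,l)$ is classical by Lemma~\ref{lem:ah}. For one argument, omit $l$.
\end{proof}

\section{Rescaling of the geometric exponential map}\label{sec:geom}

In this section, we prove the only geometric fact needed for the local calculus.

\begin{lemma}\label{lem:geom}
Let $\bX,\bX'$ be adapted frames on $U$ and let $V$ be a relatively compact open subset of $U$. There are a ball around $0$ and maps $v\cdot_{x,t}w$ and $\Theta_{x,t}(w)$, smooth for $x\in V$, $t\in[0,1]$ and $v,w$ in this ball, such that
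$$\exp_{\exp_x\delta_tv}(\delta_tw)=\exp_x\delta_t(v\cdot_{x,t}w),\qquad
\exp^{\bX'}_x\delta_tw=\exp^{\bX}_x\delta_t\Theta_{x,t}(w),$$
and $v\cdot_{x,0}w=v\cdot_xw$, $\Theta_{x,0}=\Theta_x$. The maps $v\mapsto v\cdot_{x,t}w$, $w\mapsto v\cdot_{x,t}w$ and $\Theta_{x,t}$ are embeddings of the ball.
\end{lemma}

\begin{proof}
Take a ball on which $\exp_x$ is an embedding for all $x\in\overline V$. For $t>0$, let $\omega_t$ be the $\bR^n$-valued 1-form dual to the frame $(t^{\upsilon_j}X_j)$. It satisfies $d\omega_t(Y,Z)=-c_t(\omega_tY,\omega_tZ)$, where the bilinear map $c_t$ has coefficients $t^{\upsilon_i+\upsilon_j-\upsilon_l}c_{ij}^l$. By \eqref{eq:bracket}, no negative power of $t$ occurs.

Write the pull-back of $\omega_t$ by $\exp_x\circ\,\delta_t$ as $W_{x,t}(v)\,dv$. Consider $\gamma(r,\eps)=\exp_x(r\delta_t(v+\eps w))$ and $b(r)=\omega_t(\partial_\eps\gamma)|_{\eps=0}$. Since $\omega_t(\partial_r\gamma)=v+\eps w$, evaluating $d\omega_t$ on $(\partial_r\gamma,\partial_\eps\gamma)$ gives
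$$b'(r)=w-c_t|_{\exp_x(r\delta_tv)}\big(v,b(r)\big),\qquad b(0)=0,\qquad b(1)=W_{x,t}(v)w .$$
This linear equation has coefficients smooth in $(x,v,t)$ up to $t=0$, so $W$ extends smoothly to $t=0$. There, it is the equation that the same computation gives for the frame $(L_j)$ on $G_xM$. Hence $W_{x,0}(v)dv$ is dual to $(L_j)$, and $W_{x,t}(v)$ is invertible for all $t\in[0,1]$. The vector fields $Y_j=W_{x,t}^{-1}e_j$ are thus smooth in $(x,v,t)$. They are the pull-backs of $t^{\upsilon_j}X_j$ for $t>0$, and they equal $L_j$ for $t=0$.

We define $v\cdot_{x,t}w$ as the time-one flow of $\sum w_jY_j$ from $v$, and $\Theta_{x,t}(w)$ as the time-one flow from $0$ of
$$\sum_{\upsilon_i\le\upsilon_j}w_j\,t^{\upsilon_j-\upsilon_i}\,(g_{ij}\circ\exp_x\circ\,\delta_t)\,Y_i .$$
By compactness of $\overline V\times[0,1]$, both exist for $v,w$ in a fixed ball, and they satisfy the stated identities. We have $v\cdot_{x,t}0=v$ and $0\cdot_{x,t}w=w$. The differential of $\Theta_{x,t}$ at $0$ is block triangular with diagonal $\Theta_x$. The last assertion follows on shrinking the ball.
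\end{proof}

\section{Calculus for the local quantization}\label{sec:local}

In this section, we apply Proposition~\ref{prop:transfer} to the three basic operations and deduce $L^2$-boundedness.

\subsection{Composition, adjoint and change of frame}

Given $\cC$, we take $\bB$ small enough for Lemma~\ref{lem:geom} to apply on a larger ball, over a neighbourhood $V$ of $\cC$ containing $\exp_x\bB$ for all $x\in\cC$. For $k\in K^m_c$, we set
$$\Op(k)f(x)=\Op^\bX(k)f(x)=\int k_x(v)f(\exp_xv)\,dv,\qquad\Op_t(k)=\Op(D_tk).$$

\begin{theorem}\label{thm:local}
There are admissible families $(B_t)$, $(A_t)$, $(F_t)$ such that, for $0<t\le1$,
\begin{gather*}
\Op_t(k)\Op_t(l)=\Op_t(B_t(k,l)),\\
\Op_t(k)^*=\Op_t(A_tk),\qquad\Op_t^{\bX'}(k)=\Op^\bX_t(F_tk),
\end{gather*}
and $B_0(k,l)_x=k_x*_xl_x$, $A_0k=k^*$, $(F_0k)_x=(\Theta_x)_*k_x$.
\end{theorem}

By Proposition~\ref{prop:transfer}, the kernels $B_1(k,l)$, $A_1k$, $F_1k$ therefore have the expected orders. They have complete expansions with these leading terms, and they are classical when $k$ and $l$ are.

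\begin{proof}
Let $J(x,v)$ be the Jacobian of the flow $x\mapsto\exp_xv$ with respect to $dx$. The inverse of this flow is $y\mapsto\exp_y(-v)$. For smooth kernels, we set
\begin{align*}
\langle B_t(k,l)_x,\varphi\rangle&=\iint k_x(v)\,l_{\exp_x\delta_tv}(w)\,\varphi(v\cdot_{x,t}w)\,dw\,dv,\\
\langle(A_tk)_x,\varphi\rangle&=\int k^*_{\exp_x\delta_tv}(v)\,J(x,\delta_tv)\,\varphi(v)\,dv,\\
\langle(F_tk)_x,\varphi\rangle&=\int k_x(w)\,\varphi(\Theta_{x,t}(w))\,dw .
\end{align*}
The operator identities and the values at $t=0$ follow from Lemma~\ref{lem:geom} and, for the adjoint, from the change of variable given by the flow. Property (c) follows for $t>0$ from $\Op_t(D_\lambda k)=\Op_{\lambda t}(k)$ and the injectivity of $\Op_t$, and then for $t=0$ by continuity.

To pass to singular kernels, let $y(z,w)\in U$ and $\phi(z,w)$ be smooth in $w$ and in a parameter $z$, with $\phi$ compactly supported in $w$. Then
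\begin{equation}\label{eq:osc}
\int l_{y(z,w)}(w)\phi(z,w)\,dw=\frac1{(2\pi)^n}\int\Big(\int e^{iw\cdot\xi}\,\widehat l(y(z,w),\xi)\,\phi(z,w)\,dw\Big)d\xi .
\end{equation}
For $l\in K^m(U)$, all the $y$-derivatives of $\widehat l$ are $O(\langle\xi\rangle^m)$. Integration by parts in $w$ shows that the inner integral and its $z$-derivatives decay rapidly in $\xi$. So \eqref{eq:osc} defines a smooth function of $z$, continuously in $l\in K^m(U)$.

Using \eqref{eq:osc} once for $A_t$ and $F_t$, and twice for $B_t$, we extend the three maps to all orders. The identities persist, because an element of $K^m(U)$ is the limit in $K^{m+1}(U)$ of its mollifications in $v$. Taking $\varphi(v)=e^{-iv\cdot\xi}$ gives (a).

Property (b) is clear for $A_t$, and for $F_t$ because $\Theta_{x,t}$ is an embedding. For $B_t$, we take $z=v\cdot_{x,t}w$ as a new variable in place of the variable of the smooth factor. For instance, if $k$ is smooth and $v=v(z,w)$, then
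$$B_t(k,l)_x(z)=\int l_{\exp_x\delta_tv(z,w)}(w)\;k_x(v(z,w))\,|\det\partial_zv|\,dw .$$
This is of the form \eqref{eq:osc}, so it is smooth in $(t,x,z)$, and its support lies in a fixed compact set. The case of smooth $l$ is the same, with $w=w(z,v)$.
\end{proof}

\begin{corollary}\label{cor:conv}
The fibrewise convolution $(k*l)_x=k_x*_xl_x$ is continuous from $K^m(U)\times K^{m'}(U)$ to $K^{m+m'}(U)$.
\end{corollary}

\begin{proof}
We localise in $x$. For $\theta k$ and $\theta l$, this is Proposition~\ref{prop:transfer} for $B^{(0)}$. By \eqref{eq:tail}, each remaining term is the convolution of a Schwartz function with a Schwartz function or a compactly supported distribution. It lies in $K^{-\infty}(U)$, continuously, because the group law is polynomial with smooth coefficients.
\end{proof}

\subsection{$L^2$-boundedness}

We use the Cotlar--Stein lemma \cite[Chapter VII.2]{Stein}: if $\|P_i^*P_j\|$ and $\|P_jP_i^*\|$ are at most $C^22^{i-j}$ for all $i\le j$, then the partial sums of $\sum P_j$ have norm $O(C)$.

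\begin{theorem}\label{thm:L2}
For $k\in K^0_c$, the norm of $\Op(k)$ on $L^2(M)$ is bounded by a continuous seminorm of $k$. For $k\in K^0(U)$, the same holds for $\sup_{x\in\cC}\|T_x(k_x)\|$.
\end{theorem}

\begin{proof}
Take $(k_j)\subset K^0_c$ from Lemma~\ref{lem:zoom}~(1). For $j\ge1$, we subtract $\widehat k_j(x,0)\phi$ from $k_j$, where $\phi\in C_c^\infty(\bB)$ has integral $1$. The bounds of the lemma still hold, and now $k_j$ and $f_j$ have integral zero for $j\ge1$. Then $\langle k_J,\varphi\circ\delta_{2^{-J}}\rangle\to0$ for every smooth $\varphi$. So \eqref{eq:telescope} gives $\Op(k)f=\sum_jP_jf$ pointwise for $f\in C_c^\infty(M)$, with $P_j=\Op_{2^{-j}}(f_j)$.

For a function $u(x,v)$ supported in a fixed compact set near $v=0$, Minkowski's inequality gives $\|\Op_t(u)\|\le C\sup|u|$ uniformly in $t\le1$. In particular, the $P_j$ are uniformly bounded.

Let $i<j$, $t=2^{-i}$ and $\lambda=2^{i-j}$. Then $P_j=\lambda\Op_t(g)$ with $g=\lambda^{-1}D_\lambda f_j$, and $g$ is bounded in $K^1_c$. Indeed, $|\widehat f_j(x,\xi)|\le C\rho(\xi)^{1/d}$ since $\widehat f_j(x,0)=0$, and for $\alpha\ne0$,
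$$|\partial^\alpha\widehat g|\le C\lambda^{[\alpha]-1}\langle\delta_\lambda\xi\rangle^{1-[\alpha]}\le C\langle\xi\rangle^{1-[\alpha]} .$$
The $x$-derivatives satisfy the same bounds. We now use Theorem~\ref{thm:local}, with $\cC$ slightly enlarged:
$$P_i^*P_j=\lambda\Op_t\big(B_t(A_tf_i,g)\big),\qquad P_jP_i^*=\lambda\Op_t\big(B_t(g,A_tf_i)\big).$$
By (b), both have norm $O(\lambda)$. The Cotlar--Stein and Fatou lemmata give the first assertion.

For the second, the Schwartz part $(1-\theta)k$ is handled by Young's inequality. To $\theta k$, localised in $x$, we apply the same argument with $T_x(D_t\,\cdot)$, $B_0$, $A_0$ in place of $\Op_t$, $B_t$, $A_t$.
\end{proof}

\section{Spectral multipliers}\label{sec:FC}

In this section, we show that $K^0(U)$ is stable under smooth functional calculus. We then treat inverses and Rockland elements.

We start with an elementary estimate. For $k\in\cS'$, we have $\langle k,\varphi\rangle=T_x(k)\varphi(0)$, and $T_x(k)$ commutes with the $\tilde L_j$. The Euclidean Sobolev embedding near $0$ gives, locally uniformly in $x$,
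\begin{equation}\label{eq:E}
|\langle k,\varphi\rangle|\le C\sum_{|\gamma|\le n}\|T_x(k)\tilde L^\gamma\varphi\|,\qquad\varphi\in\cS .
\end{equation}

\subsection{Smooth functional calculus}

\begin{theorem}\label{thm:FC}
If $k=k^*\in K^0(U)$ and $F\in C^\infty(U\times\bR)$, then the kernels of the operators $F(x,T_x(k_x))$ form an element of $K^0(U)$.
\end{theorem}

\begin{proof}
Let $e(x,\tau)$ be the kernel of $\exp(i\tau T_x(k_x))$. We prove that it lies in $K^0(U)$, with seminorms growing polynomially in $\tau$. This suffices: by Theorem~\ref{thm:L2} we may assume, locally in $x$, that $F$ has compact support, and the required kernel is then $(2\pi)^{-1}\int\widehat F(x,\tau)e(x,\tau)d\tau$. In the first two steps $x$ is fixed, and all constants are locally uniform in $x$.

\smallskip
\emph{Step 1: weighted estimates.} Let $\cA$ be the space of $u\in\cS'$ for which all the norms
$$p_N(u)=\max_{[\alpha]\le N}\|T(v^\alpha u)\|$$
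are finite. It contains $K^0$ continuously by Theorem~\ref{thm:L2}, and it is complete by \eqref{eq:E}. We apply \eqref{eq:E} to $(1+|v|^2)^qu$ and $(1+|v|^2)^{-q}\varphi$ with $q$ large. For each $N$, this gives $N'$ such that
$$|\langle u,\varphi\rangle|\le Cp_{N'}(u)\max_{|\gamma|\le n}\sup_v\,(1+|v|)^{-N}|\partial^\gamma\varphi(v)| .$$
So $u$ can be tested on functions whose derivatives grow polynomially. Testing on $e^{-iv\cdot\xi}$, and on the polynomial translates of $f\in\cS$, we see that:
\begin{itemize}
\item[(i)] $u\mapsto\widehat u$ is continuous $\cA\to C^\infty(\bR^n)$;
\item[(ii)] convolution is continuous $\cA\times\cS\to\cS$ and $\cS\times\cA\to\cS$.
\end{itemize}
We have $(v\cdot_xw)^\alpha=\sum_{[\beta]+[\gamma]=[\alpha]}c_{\beta\gamma}v^\beta w^\gamma$, and the only term with $\beta=0$ is $w^\alpha$. Hence
$$T(v^\alpha(u*u'))=T(u)\,T(v^\alpha u')+\sum_{[\gamma]<[\alpha]}c_{\beta\gamma}\,T(v^\beta u)\,T(v^\gamma u').$$
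Thus $p_N(u*u')\le C_Np_N(u)p_N(u')$, and the exponential series $e_\tau(u)=\exp(i\tau u)$ converges in $\cA$. For $\alpha\ne0$, the operator $E_\alpha(\tau)=T(v^\alpha e_\tau(u))$ satisfies
$$E_\alpha'=iT(u)E_\alpha+i\sum_{[\gamma]<[\alpha]}c_{\beta\gamma}T(v^\beta u)E_\gamma,\qquad E_\alpha(0)=0 .$$
If $u=u^*$, then $E_0(\tau)=e^{i\tau T(u)}$ is unitary. Duhamel's formula and induction on $[\alpha]$ give
\begin{equation}\label{eq:growth}
p_N(e_\tau(u))\le C_N\big(1+|\tau|\,p_N(u)\big)^N .
\end{equation}

\smallskip
\emph{Step 2: estimates in $K^0$.} Let $(k_j,f_j)$ be given by Lemma~\ref{lem:zoom}~(1) for $k_x$, without the factor $\theta$. The kernels $k_j$ and $D_{1/2}k_{j+1}$ are bounded in $K^0$. They are self-adjoint, since their Fourier transforms are real. As $D_{1/2}$ respects convolution, Duhamel's formula gives
$$e_\tau(k_j)-D_{1/2}\,e_\tau(k_{j+1})=i\int_0^\tau e_s(k_j)*f_j*e_{\tau-s}(D_{1/2}k_{j+1})\,ds .$$
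By \eqref{eq:growth}, (i) and (ii), the sequence $(e_\tau(k_j))_j$ satisfies the hypotheses of Lemma~\ref{lem:zoom}~(2) with bounds polynomial in $\tau$. So $e(x,\tau)=e_\tau(k_0)$ is in $K^0$, with polynomially growing seminorms.

\smallskip
\emph{Step 3: derivatives in $x$.} Corollary~\ref{cor:conv}, applied to constant kernels, shows that $*_x$ is a smooth family of bilinear maps on $K^0$, and that each of its $x$-derivatives is locally equicontinuous. The same is then true of the linear maps $\cM_xu=k_x*_xu$. Since $\partial_\tau^pe=(i\cM_x)^pe$ in $\cS'$, the function $e$ is smooth in $\tau$ with values in $K^0$. Integrating the $s$-derivative of $e(x,\tau-s)*_xe(y,s)$, we obtain
$$e(y,\tau)-e(x,\tau)=i\int_0^\tau e(x,\tau-s)*_x(\cM_y-\cM_x)e(y,s)\,ds .$$
So $e$ is locally Lipschitz in $x$ with values in $K^0$. Dividing by the increment, we find, in local coordinates,
$$\partial_{x_i}e(x,\tau)=i\int_0^\tau e(x,\tau-s)*_x(\partial_{x_i}\cM_x)e(x,s)\,ds .$$
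If $e$ is $C^q$ in $x$ with polynomial bounds in $\tau$, so is the right-hand side. We conclude by induction on $q$.
\end{proof}

\begin{corollary}\label{cor:inv}
Let $c\in K^0(U)$, and assume that $T_{x_0}(c_{x_0})$ is bounded below on $L^2$. Then $c$ has a left inverse in $K^0(V)$ for some neighbourhood $V$ of $x_0$.
\end{corollary}

\begin{proof}
Let $k=c^**c$, so that $T_{x_0}(k_{x_0})\ge2\eps$ for some $\eps>0$. Take a smooth $F$ equal to $1$ on $(-\infty,\eps]$ and to $0$ on $[2\eps,\infty)$. The kernel of $F(T_x(k_x))$ is continuous in $x$ with values in $K^0$, and it vanishes at $x_0$. By Theorem~\ref{thm:L2} for constant kernels, $\|F(T_x(k_x))\|<1$ near $x_0$. There, the spectrum of $T_x(k_x)$ lies in $[\eps,\infty)$. Theorem~\ref{thm:FC}, for a function equal to $1/\lambda$ on this interval, gives $k^{-1}\in K^0(V)$. The left inverse is $k^{-1}*c^*$.
\end{proof}

\subsection{Multipliers of Rockland elements}

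We say that a family of invariant operators is in $K^m(U)$ when its kernel is.

\begin{proposition}\label{prop:R}
Let $\cR$ be a positive Rockland element of degree $\nu$ on $U$, and let $s\in\bR$.
\begin{enumerate}
\item We have $e^{-\cR}\in K^{-\infty}(U)$. Also $\phi(x,\cR_x)\in K^{-\infty}(U)$ if $\phi$ is smooth and vanishes for large $\lambda$, locally uniformly in $x$.
\item We have $\Lambda^s\in K^s(U)$.
\item If $\psi$ is a high-frequency cut-off, then $\psi(x,\cR_x)\cR_x^{s/\nu}$ is almost homogeneous of degree $s$, and it equals $\Lambda^s$ modulo $K^{s-1}(U)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The kernel $r$ of $\cR$ is in $K^\nu(U)$, since $\widehat r$ is a homogeneous polynomial with smooth coefficients. By homogeneity, $D_t$ sends the kernel of $\phi(\cR)$ to that of $\phi(t^\nu\cR)$.

We first show that (1) implies (2). Let $h$ be the kernel of $e^{-\cR}$. For $s<0$, the kernel of $\Lambda^s$ has Fourier transform
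$$\frac\nu{\Gamma(-s/\nu)}\int_0^\infty t^{-s}e^{-t^\nu}\,\widehat h(x,\delta_t\xi)\,\frac{dt}t .$$
If $h\in K^{-\infty}(U)$, its derivative $\bX^\beta\partial^\alpha_\xi$ is bounded, for $N$ large, by
$$C\int_0^\infty t^{[\alpha]-s}(1+t\langle\xi\rangle)^{-N}\frac{dt}t=C'\langle\xi\rangle^{s-[\alpha]} .$$
For $s\ge0$, we multiply by powers of $\id+\cR$ and use Corollary~\ref{cor:conv}.

Now fix $x_0$. By (F1), this computation applies on the single group $G_{x_0}M$. It shows that the kernel $b_0$ of $(\id+\cR_{x_0})^{-1}$ is in $K^{-\nu}$. We view $b_0$ as constant in $x$. Then $c=b_0*(\one+r)$ is in $K^0(U)$ and $c_{x_0}=\one$. By Corollary~\ref{cor:inv}, $c$ has a left inverse $c'$ near $x_0$. Since $(\id+\cR_x)\cS$ is dense in $L^2$, the kernel of $S=(\id+\cR)^{-1}$ is $c'*b_0$ near $x_0$. Hence $S\in K^{-\nu}(U)$.

Let $\phi$ be as in (1), or $\phi=e^{-\lambda}$. For any $N$, the function $F_N(x,z)=z^{-N}\phi(x,z^{-1}-1)$, extended by $0$ to $z\le0$, is smooth. By Theorem~\ref{thm:FC}, $\phi(x,\cR_x)=S^NF_N(x,S)$ is in $K^{-N\nu}(U)$. This proves (1), and hence (2).

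The operator in (3) is $\Lambda^sF(x,S)$ with $F(x,z)=\psi(x,z^{-1}-1)(1-z)^{s/\nu}$. This function extends smoothly from $z\in(0,1)$ to $z\in\bR$, with $F(x,0)=1$. So $F-1$ is divisible by $z$, and $F(x,S)-\id\in K^{-\nu}(U)$. Almost homogeneity follows from (1), applied to $(\psi(x,t^\nu\lambda)-\psi(x,\lambda))\lambda^{s/\nu}$.
\end{proof}

For $k\in K^m(U)$, the operator $\Lambda^sT(k)\Lambda^{-s-m}$ is therefore in $K^0(U)$. Theorem~\ref{thm:L2} yields
\begin{equation}\label{eq:sob}
\|\Lambda_x^sT_x(k_x)f\|\le C\|\Lambda_x^{s+m}f\|,\qquad f\in\cS,
\end{equation}
where, for $x$ in a compact set, $C$ is a continuous seminorm of $k$. This applies in particular to $L_j=T(-\partial_j\one)$, with $m=\upsilon_j$.

\section{Identification of the symbol classes}\label{sec:S=K}

In this section, we show that the operator-valued classes of Section~\ref{sec:def} are the scalar classes of Section~\ref{sec:K}. We fix an adapted frame on $U$.

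\subsection{Symbols of order $m$}

\begin{theorem}\label{thm:S=K}
A symbol is in $S^m(\Gh M|_U)$ if and only if its kernel is in $K^m(U)$, and the two topologies coincide.
\end{theorem}

\begin{proof}
If $k\in K^m(U)$, then \eqref{eq:S} is \eqref{eq:sob} for $v^\alpha\bX^\beta k^*\in K^{m-[\alpha]}(U)$. This holds for every Rockland element, and in every frame since $(\Theta_x)_*$ preserves $K^m(U)$.

Conversely, assume \eqref{eq:S}. Fix $\beta$ and put $l=\bX^\beta k_x^*$. We must bound $l$ in $K^m$, locally uniformly in $x$. Given $\alpha$, let $p\ge0$ be the least integer such that $\mu=m-[\alpha]+pd\ge0$. Then $\mu\le\max(m,d)\le N\nu$, for an integer $N$ \emph{independent of $\alpha$}. Consider
$$l'=(1+\rho(-i\partial))^p\,v^\alpha l .$$
We have $L_i=\partial_i+\sum_{\upsilon_j>\upsilon_i}q_{ij}\partial_j$, where $q_{ij}$ is a homogeneous polynomial of degree $\upsilon_j-\upsilon_i$. We invert this triangular system and commute the polynomials to the right. This writes $l'$ as a combination, with coefficients smooth in $x$, of terms $L^\gamma v^{\alpha'}l$ with $[\gamma]-[\alpha']\le pd-[\alpha]$. Since $T(L_iu)=-T(u)L_i$, the estimates \eqref{eq:S} and \eqref{eq:sob} give
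$$\|T(l')f\|\le C_\alpha\|\Lambda^\mu f\| .$$
Conjugating by a dilation, we obtain, for $0<t\le1$,
\begin{equation}\label{eq:scaled}
\|T(t^\mu D_{1/t}l')f\|\le C_\alpha\|(t^\nu+\cR)^{\mu/\nu}f\|\le C_\alpha\|(\id+\cR)^Nf\| .
\end{equation}
By \eqref{eq:E}, the distributions $t^\mu D_{1/t}l'$ are bounded by a multiple of one Schwartz seminorm, which does not depend on $\alpha$. Up to a factor of modulus one, their Fourier transforms are
$$(t^d+\rho)^p\,\partial^\alpha a_t,\qquad\mbox{where}\quad a_t=t^m\,\widehat l\circ\delta_{1/t} .$$
So, locally on $\bR^n\setminus0$, all the derivatives of $a_t$ are bounded as distributions of one and the same order. By the Sobolev embedding, $(a_t)_{t\le1}$ is bounded in $C^\infty(\bR^n\setminus0)$. Evaluating on $\rho=1$ gives the estimates of $K^m$ for $\rho(\xi)\ge1$. For $t=1$ the argument applies on all of $\bR^n$, and this covers $\rho(\xi)\le1$. Each estimate uses finitely many of the constants in \eqref{eq:S}.
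\end{proof}

\subsection{Polyhomogeneous symbols}

\begin{proposition}\label{prop:ph}
The map $\sigma\mapsto a=\widehat k|_{\xi\ne0}$ is a bijection from $\dot S^m(\Gh M|_U)$ onto $\mathcal H^m(U)$. For any $\psi$ and $\cR$, the kernel of $\psi(x,\pi(\cR_x))\sigma$ has Fourier transform $\zeta a$ modulo $C^\infty(U,\cS)$. Consequently, a symbol is polyhomogeneous if and only if its kernel is classical.
\end{proposition}

\begin{proof}
The space $\cS_0$ is stable under translations, under the $L_j$ and $\tilde L_j$, and it contains the functions with Fourier transform in $C_c^\infty(\bR^n\setminus0)$. Conjugating \eqref{eq:sob} for $L_j$ by dilations, and using monotone convergence in the spectral integrals, we get $\|\cR^{s/\nu}L_jf\|\le C\|\cR^{(s+\upsilon_j)/\nu}f\|$. If \eqref{eq:Sdot} holds, we can therefore repeat the preceding proof with $t=1$, replacing $\cS$, $\Lambda$, $1+\rho$ by $\cS_0$, $\cR^{1/\nu}$, $\rho$. It shows that $\widehat k$ is smooth on $U\times(\bR^n\setminus0)$, so $a\in\mathcal H^m(U)$.

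Conversely, let $a\in\mathcal H^m(U)$. Subtracting a Taylor polynomial from test functions near $\xi=0$ extends $a$ to some $\widehat k\in C^\infty(U,\cS')$, and $k$ is unique modulo polynomials. Let $k'\in K^m(U)$ have Fourier transform $\zeta a$. Then $t^mD_{1/t}k'\to k$ on $\cS_0$ as $t\to0$. By \eqref{eq:sob},
$$\|T(t^mD_{1/t}k')f\|\le C\|(t^\nu+\cR)^{m/\nu}f\| .$$
Fatou's lemma gives $\|T(k)f\|\le C\|\cR^{m/\nu}f\|$ for $f\in\cS_0$. Applying this to $\partial_\xi^\alpha\bX^\beta\bar a$ proves \eqref{eq:Sdot}.

Let $u_N\in K^0(U)$ be the kernel of $\psi(x,\cR_x)\cR_x^{-N}$, and let $r$ be that of $\cR$. Since $u_0=u_N*r^{*N}$ for all $N$, the distribution $u_0$ annihilates polynomials. So the kernel $u_0*k$ of $\psi(x,\pi(\cR_x))\sigma$ involves only the action of $k$ on $\cS_0$. On this space,
$$k=k'+\sum_{j\ge1}2^{-jm}D_{2^j}g,\qquad\widehat g=(\zeta-\zeta\circ\delta_{1/2})\,a,\quad g\in K^{-\infty}(U).$$
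By Proposition~\ref{prop:R}~(1), $u_0*k'-k'\in K^{-\infty}(U)$. For the other terms, we write
$$u_0*D_\lambda g=\lambda^{-N\nu}\,u_N*D_\lambda(r^{*N}*g),\qquad\lambda\ge1 .$$
By Corollary~\ref{cor:conv}, each seminorm of $u_N*f$ in $K^{-\infty}(U)$ is at most $C_N$ times a seminorm of $f$ which does not depend on $N$. On $f=D_\lambda(r^{*N}*g)$, that seminorm is $O(\lambda^q)$ with $q$ independent of $N$. Hence $u_0*D_\lambda g=O(\lambda^{-\infty})$ in $K^{-\infty}(U)$, and $u_0*k-k'\in K^{-\infty}(U)$.

The last assertion now follows from \eqref{eq:ph} and Theorem~\ref{thm:S=K}.
\end{proof}

\section{Pseudodifferential calculus on $M$}\label{sec:global}

In this section, we prove Theorem~\ref{thm:main}.

\subsection{Principal symbol, adjoint and composition}

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm (1), (2)} and {\rm (3)}]
Let $P$ have a Schwartz kernel which is smooth off the diagonal. By Theorem~\ref{thm:S=K} and \eqref{eq:tail}, $P$ has a symbol of order $m$ for $(\bX,U,\chi)$ exactly when $k^P\in K^m(U)$. Equivalently, for every $\varphi\in C_c^\infty(U)$,
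\begin{equation}\label{eq:loc}
\varphi P\equiv\Op^\bX(k)\qquad\mbox{with}\quad k=\varphi(x)\theta(v)k^P\in K^m_c ,
\end{equation}
where the support of $\theta$ is as small as we please. This condition is local in $x$ and does not depend on $\chi$. By Theorem~\ref{thm:local}, a change of frame replaces $k$ with $F_1k\in K^m(U)$. So it is enough to check \eqref{eq:loc} in one frame near each point. The same is true of polyhomogeneity, by Propositions~\ref{prop:transfer} and~\ref{prop:ph}.

Moreover, $F_1k-F_0k\in K^{m-1}(U)$, and $F_0k$ is the kernel of the same symbol in the new frame. Hence the local symbols agree modulo $S^{m-1}$. A partition of unity then defines $\princ_m$, whose kernel is $\Psi^{m-1}(M)$. Take a locally finite cover by relatively compact sets $U_i$ with adapted frames $\bX_i$, and a subordinate partition of unity $(\varphi_i)$. If $\sigma$ has kernel $k_i$ in $\bX_i$, then
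\begin{equation}\label{eq:global}
\sum_i\Op^{\bX_i}(\varphi_i\theta_ik_i)
\end{equation}
is properly supported and has principal symbol $\sigma$. The other claims in (1) follow from the corresponding properties of $K^m(U)$.

The Schwartz kernel of $P^*$ is smooth off the diagonal. If $\varphi=1$ near $x_0$, then near $(x_0,x_0)$ it differs from that of $\Op(k)^*=\Op(A_1k)$ by a smooth function. This proves (2).

In particular, $P$ and $P^*$ both map $C_c^\infty(M)$ continuously to $C^\infty(M)$. So the product of $P$ with a smoothing operator, in either order, is smoothing when one factor is properly supported. For $\varphi,\varphi_1,\varphi_2\in C_c^\infty(M)$ with $\varphi=1$ near $\supp\varphi_2$, the operator $(1-\varphi)P'\varphi_2$ is smoothing, and hence
$$\varphi_1PP'\varphi_2\equiv\varphi_1P\,\varphi\,P'\varphi_2 .$$
If $\varphi_1$ and $\varphi_2$ have disjoint supports, we take $\varphi=0$ near $\supp\varphi_1$, and the right-hand side is smoothing. So the kernel of $PP'$ is smooth off the diagonal. Next, take the three functions supported in $U$, with $\varphi_2=1$ near $\supp\varphi_1$. Writing $\varphi_1P\equiv\Op(k)$ and $\varphi P'\equiv\Op(l)$, we obtain
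$$\varphi_1PP'\equiv\Op(k)\Op(l)=\Op(B_1(k,l)).$$
The order, the principal symbol and the expansions are now given by Proposition~\ref{prop:transfer}. So is the continuity, as the smoothing errors above depend continuously on $P$ and $P'$. The same proposition shows that products and adjoints of polyhomogeneous operators are polyhomogeneous.
\end{proof}

\subsection{Parametrices}

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm (4)}]
Let $k_0$ be the kernel of a representative of $\princ_m(P)$ satisfying \eqref{eq:inv}. The operator $\Lambda_x^{-m}T_x(k_0)$ is bounded, and by (F2) it is bounded below on the spectral subspace $\cR_x\ge\lambda_x$. Splitting $f$ into high and low frequencies gives
$$\|f\|\le C_x\big(\|\Lambda^{-m}T(k_0)f\|+\|\Lambda^{-1}f\|\big).$$
Let $k$ be the kernel of any representative of $\princ_m(P)$, chosen almost homogeneous if $P$ is polyhomogeneous. Let $l$ be the kernel of $\psi(\cR)\cR^{-m/\nu}$, and set $c=l*k\in K^0(U)$. By Proposition~\ref{prop:R}~(3), $T(c)-\Lambda^{-m}T(k_0)$ is in $K^{-1}(U)$. By \eqref{eq:sob}, the inequality above thus holds with $T(c)$ in place of $\Lambda^{-m}T(k_0)$. The spectral theorem gives $\|\Lambda^{-1}f\|\le\eps\|f\|+C_\eps\|e^{-\cR/2}f\|$. Therefore
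$$\|f\|^2\le C'_x\,(T(u)f,f),\qquad u=c^**c+h,$$
where $h$ is the kernel of $e^{-\cR}$. By Corollary~\ref{cor:inv}, the self-adjoint kernel $u$ has a left inverse near each point. This inverse is two-sided, hence unique, so $u^{-1}\in K^0(U)$. Then
$$q=u^{-1}*c^**l\in K^{-m}(U)\qquad\mbox{satisfies}\qquad q*k-\one=-u^{-1}*h\in K^{-\infty}(U).$$
This construction does not depend on the frame, so $q$ is the kernel of a symbol on $M$. If $k$ is almost homogeneous, so are $c$ and $u$. So are then $u^{-1}$ and $q$, because
$$D_\lambda u^{-1}-u^{-1}=(D_\lambda u^{-1})*(u-D_\lambda u)*u^{-1}.$$

We may assume $P$ properly supported. Let $Q_0$ be the operator \eqref{eq:global} associated with $q$. Then $E=\id-Q_0P\in\Psi^{-1}(M)$. Borel summation in each $U_i$ gives a properly supported $Q\sim\sum_{j\ge0}E^jQ_0$, and $QP\equiv\id$. When $P$ is polyhomogeneous, so are all the terms of this sum, and hence so is $Q$.
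\end{proof}

\subsection{Local Sobolev spaces}

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm (5)}]
By \eqref{eq:loc} and Theorem~\ref{thm:L2}, $\varphi_1A\varphi_2$ is bounded on $L^2(M)$ for $A\in\Psi^0(M)$ and $\varphi_1,\varphi_2\in C_c^\infty(M)$. As $\id\in\Psi^0(M)$, this gives $L^2_{0,loc}(M)=L^2_{loc}(M)$.

Let $P\in\Psi^m(M)$ be properly supported, or of the form $P_0\varphi$. For $A\in\Psi^s(M)$ and $\varphi_1\in C_c^\infty(M)$, the Schwartz kernel of $\varphi_1P$ has compact support. So $A\varphi_1P=(A\varphi_1P)\varphi_2$ for some $\varphi_2\in C_c^\infty(M)$, and $A\varphi_1P\in\Psi^{s+m}(M)$ by (3). By definition of the topologies, $P$ is continuous from $L^2_{s+m,loc}(M)$ to $L^2_{s,loc}(M)$.

Finally, let $P$ be properly supported with left parametrix $Q$. Then $f-QPf$ is smooth for every distribution $f$. So $Pf\in L^2_{loc}(M)$ implies $f\in L^2_{m,loc}(M)$, and the converse has just been proved.
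\end{proof}

\subsection{The calculus of van Erp and Yuncken}\label{subsec:vEY}

As in \cite{FFF}, the tangent groupoid is
$$\bT_HM=(GM\times\{0\})\sqcup(M\times M\times(0,\infty)).$$
Its smooth structure is defined by exponential charts associated with a splitting and a graded connection \cite{vEY1}, \cite[Section 3.2]{vEY2}. An adapted frame provides both, the connection being the one for which the frame is parallel. The resulting chart is
$$(x,v,t)\longmapsto(x,\exp_x\delta_tv,t)\quad(t>0),\qquad(x,v,0)\longmapsto(x,-v,0).$$
The zoom action is $\alpha_\lambda(x,y,t)=(x,y,t/\lambda)$ for $t>0$. In the chart, it reads $(x,v,t)\mapsto(x,\delta_\lambda v,t/\lambda)$ for all $t\ge0$.

An operator is in $\Psi^m_{vEY}(M)$ if its Schwartz kernel is $\bP|_{t=1}$ for some $\bP$ with the following two properties. First, $\bP$ is a properly supported smooth family of distributions on the fibres of the range map $\bT_HM\to M\times[0,\infty)$. Second, $\alpha_{\lambda*}\bP-\lambda^m\bP$ is smooth for every $\lambda>0$. In the chart, $\bP$ is a family of kernels $\bP_t$, and $(\alpha_{\lambda*}\bP)_t=D_\lambda\bP_{\lambda t}$.

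\begin{proof}[Proof of the inclusion $\Psi^m_{vEY}(M)\subset\Psi^m_{cl}(M)$]
As observed in \cite{vEY2}, $\bP$ is smooth away from the units $\{v=0\}$. Indeed, its singular support is invariant under the zoom. As $\lambda\to\infty$, the orbit of a point which is not a unit leaves every compact set, while its range stays in a compact set. So this orbit leaves the support of $\bP$.

Let $u_t=\varphi(x)\theta(v)\bP_t$ for $0\le t\le1$, with $\varphi$ and $\theta$ as in \eqref{eq:loc}. Then $\widehat u_t(x,\xi)$ is smooth in $(t,x,\xi)$, and for each $\lambda\le1$,
$$u_t-\lambda^{-m}D_\lambda u_{\lambda t}\in C^\infty([0,1],K^{-\infty}(U)).$$
Write $u_t=\sum_{p<N}t^pu^{(p)}+t^Nw_t$. The Taylor coefficients and the remainder of the last display are
$$u^{(p)}-\lambda^{p-m}D_\lambda u^{(p)}\qquad\mbox{and}\qquad w_t-\lambda^{N-m}D_\lambda w_{\lambda t},$$
so they are bounded in $K^{-\infty}(U)$. We apply Lemma~\ref{lem:zoom}~(2) to the constant sequence $u^{(p)}$ and to the sequence $(w_{2^{-j}})$. It shows that $u^{(p)}$ is almost homogeneous of degree $m-p$ and that $w_1\in K^{m-N}(U)$. By Lemma~\ref{lem:ah}, $u_1$ is classical, and $\varphi P\equiv\Op(u_1)$. We conclude with Proposition~\ref{prop:ph}.
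\end{proof}

\begin{proof}[Proof of the inclusion $\Psi^m_{cl}(M)\subset\Psi^m_{vEY}(M)$]
Let $k\in K^m_c$ be classical, with terms $a_p$. With $b=\widehat k-\sum_{p<N}a_p$, we have
$$\widehat{k^t}=\sum_{p<N}t^p\zeta a_p+\zeta\,t^m\,b\circ\delta_{1/t}.$$
Away from $\xi=0$, the function $b$ satisfies the estimates of order $m-N$. Applying $t\partial_t$ to the last term replaces $b$ with $(m-\sum\upsilon_j\xi_j\partial_j)b$, which has the same order. So the $q$th $t$-derivative of this term is $O(t^{N-q})$ in the seminorms of $K^m(U)$. As $N$ is arbitrary, $t\mapsto k^t$ extends to a smooth map $[0,\infty)\to K^m(U)$. The same argument, applied to \eqref{eq:cocycle}, shows that $k^t-\lambda^{-m}D_\lambda k^{\lambda t}$ is a smooth map $[0,\infty)\to K^{-\infty}(U)$.

Set $\bP_t=\theta(v)\theta(\delta_tv)k^t$, with $\supp\theta\subset\bB$. Over each bounded interval of $t$, its support is a compact subset of the chart. By \eqref{eq:tail}, it differs from $k^t$ by a smooth function of $(x,v,t)$. So $\bP$ has the two required properties, and $\bP|_{t=1}$ is the Schwartz kernel of $\Op(k)$ up to a smooth function.

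For $P\in\Psi^m_{cl}(M)$, we apply this to each $\varphi_iP$, using \eqref{eq:loc} and Proposition~\ref{prop:ph}, and take the locally finite sum. At $t=1$ we obtain the kernel of $P$, up to a smooth properly supported kernel. We add the latter, multiplied by a function in $C_c^\infty(0,\infty)$ equal to $1$ at $t=1$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
In \cite{vEY2}, the parameter $t$ ranges over $\bR$. This gives the same operators. The first inclusion uses only $t\ge0$. In the second, for $t<0$ we use $\tilde k^{|t|}$, where $\tilde k\in K^m_c$ is classical with terms $(-1)^pa_p$. The Taylor series at $t=0$ then agree.
\end{remark}

\end{document}
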